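\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\mk}{{\mathfrak k}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{Th}{\indent\sc Theorem}
\newtheorem{Lm}{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{Df}{\indent\sc Definition}
\newtheorem{Rm}{\indent\sc Remark}

\title{A Short Proof of the Structure Theorems for Compact Homogeneous
Locally Conformally K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two structure theorems of Hasegawa and Kamishima:
a compact homogeneous locally conformally K\"ahler manifold which is not K\"ahler
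is of Vaisman type, and it is a holomorphic principal bundle over a flag manifold
with an elliptic curve as fiber. The main step compares the lengths of a single
vector of the Lie algebra in the Hermitian metric and in a bi-invariant metric.
It needs no case distinction, no classification and no theory of potentials.
\end{abstract}

\section*{Introduction}

Let $(M,h,J)$ be a connected Hermitian manifold of complex dimension at least $2$,
with fundamental form $\Omega$. It is called {\em locally conformally K\"ahler}
({\em l.c.K.}) if $d\Omega=\theta\wedge\Omega$ for a closed $1$-form $\theta$,
the {\em Lee form}. It is of {\em Vaisman type} if moreover $\theta$ is parallel.
We assume throughout that $M$ is of non-K\"ahler type, that is, $\theta\not\equiv0$.
Hasegawa and Kamishima \cite{HK} proved that a compact homogeneous l.c.K.\ manifold
is of Vaisman type, and that it is a principal elliptic bundle over a flag manifold.
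The second statement had been obtained by Vaisman \cite{V} for parallel $\theta$, and
a special case of the first by Moroianu and Ornea \cite{MO}.
\smallskip

Several proofs are known. The one in \cite{HK} averages the metric, constructs the
fibration, and returns to the original metric through the classification of l.c.K.\
structures on ${\mathfrak u}(2)$. Gauduchon, Moroianu and Ornea \cite{GMO} show by
counting ranks that the invariant vector fields form a Lie algebra isomorphic to
$\R^2$ or ${\mathfrak u}(2)$; in the second case they solve the equations for $J$ in
coordinates. The extension to reductive groups in \cite{ACHK} also passes to the
normalizer of the isotropy group and uses a classification. Ornea and Verbitsky
\cite{OV} rely on two general theorems: the existence of l.c.K.\ potentials in the
presence of suitable circle actions, and the Vaisman property of compact l.c.K.\
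manifolds with potential whose Lee form has constant length. Lauret \cite{L} works
with the Tits fibration and the root system of its base. See also \cite{Gu}.
\smallskip

In this paper we prove the metric structure theorem (Theorem~1) by linear algebra
in the Lie algebra of the given group. We then deduce the holomorphic structure
theorem (Theorem~2) in the precise form stated in \cite{HK}.
\smallskip

The proof has three steps. Write $M=G/H$ with $G$ compact, and fix a bi-invariant
metric $B$ on $G$. (1) The vector $t$ which is $B$-dual to $\theta$ is central, and
$\Omega=-\theta\wedge\psi+d\psi$ with $\psi=\Omega(\cdot,t)$. (2) Let $w$ be $B$-dual to
$\psi$, and let $w_1$ be its component $B$-orthogonal to the centralizer of $Jt$. Then
$$\frac{h(w_1,w_1)}{h(w,w)}+\frac{B(w_1,w_1)}{B(w,w)}=0,$$
and hence $[Jt,w]=0$. (3) It follows that $Jt$ is a Killing field and that the Lee
field is a linear combination of $t$ and $Jt$.
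\smallskip

The new point is step (2). It replaces the averaging, the rank count and the study of
${\mathfrak u}(2)$. The other ingredients come from earlier work, and we include
their proofs. The formula in (1), and the idea of reducing the problem to a statement
about $Jt$, are in \cite{HK} and \cite{GMO}. The vector $w$, its proportionality to
the Reeb field, and its centralizer (Lemma~3\,(i)) are taken from \cite{GMO}, which
is the closest work. The fibration is built as in \cite{HK}, by the method of Boothby
and Wang \cite{BW}.

\section{Preliminaries}

Our sign convention is $\Omega(X,Y)=h(X,JY)$, so that
$h(X,Y)=\Omega(JX,Y)=-\Omega(X,JY)$. The {\em Lee field} $\xi$ is defined by
$h(\xi,\cdot)=\theta$, and the {\em Reeb field} is $\eta=J\xi$.

\begin{Df}
An l.c.K.\ manifold is {\em homogeneous} if its group of holomorphic isometries is
transitive.
\end{Df}

Let $M$ be compact and homogeneous. Its holomorphic isometries form a closed subgroup
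of the compact Lie group of all isometries. Hence $M=G/H$, where $G$ is a compact
connected Lie group preserving $h$ and $J$. It also preserves $\theta$, since
$d\Omega$ determines $\theta$ when $\dim_\C M\ge2$. Any such $G$ will do: the action
need not be effective, and $H$ need not be connected.
\smallskip

Let $\g$ and $\h$ be the Lie algebras of $G$ and $H$. Fix an $\Ad(G)$-invariant inner
product $B$ on $\g$, write $|X|^2=B(X,X)$, and identify the tangent space at the
origin with the $B$-orthogonal complement $\m$ of $\h$. As usual, we extend
$h,\Omega,\theta,J$ from $\m$ to $\g$ by zero on $\h$. They are $\Ad(H)$-invariant,
$h$ is positive semi-definite, and both $h$ and $\Omega$ have kernel $\h$. The
equations $d\theta=0$ and $d\Omega=\theta\wedge\Omega$, and the integrability of $J$
(\cite[Chapter X, \S6]{KN}), say that for all $X,Y,Z\in\g$
\begin{gather}
\theta([X,Y])=0,\label{closed}\\
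\sum_{\rm cyclic}\bigl\{\Omega([X,Y],Z)+\theta(X)\,\Omega(Y,Z)\bigr\}=0,\label{lck}\\
[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]\in\h.\label{int}
\end{gather}

The invariant vector fields on $M$, such as $\xi$ and $\eta$, correspond to the
elements of the $J$-stable space $\m^H$ of $\Ad(H)$-fixed vectors in $\m$. For
$v\in\m^H$ the map $\ad v$ is $B$-skew and vanishes on $\h$, so its image lies in
$\m$. The flow of $v$ is $gH\mapsto g\exp(uv)H$, $u\in\R$. Thus $v$ is holomorphic if
and only if $\ad v$ commutes with $J$, and $v$ preserves $\Omega$ if and only if
$\Omega([v,X],Y)+\Omega(X,[v,Y])=0$ for all $X,Y\in\g$. If both hold, $v$ is a Killing
field.

\section{The metric structure theorem}

Define $t\in\g$ by $B(t,\cdot)=\theta$, and rescale $B$ so that $\theta(t)=1$. Then
$t\in\m^H$, and $t$ is central, because $B([t,X],Y)=\theta([X,Y])=0$. Next define
$\psi\in\g^*$ and $w\in\g$ by
$$\psi=\Omega(\cdot,t)=h(Jt,\cdot)=B(w,\cdot).$$
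Then $w$ is a non-zero element of $\m^H$, and $\theta(w)=B(t,w)=\psi(t)=0$.

\begin{Lm}
For all $X,Y\in\g$ we have
\begin{equation}\label{omega}
\Omega(X,Y)=\psi(X)\theta(Y)-\theta(X)\psi(Y)-B(w,[X,Y]).
\end{equation}
In particular
\begin{equation}\label{w}
\Omega(w,Y)=|w|^2\,\theta(Y)\qquad(Y\in\g).
\end{equation}
\end{Lm}

\begin{proof}
Put $Z=t$ in \eqref{lck} to get \eqref{omega}. Then put $X=w$, and use $\theta(w)=0$
and $B(w,[w,Y])=0$.
\end{proof}

The next lemma is the main step.

\begin{Lm}
The map $D=\ad(Jt)$ commutes with $J$, and $Dw=0$.
\end{Lm}

\begin{proof}
Putting $X=t$ in \eqref{int} gives $DJY-JDY\in\h\cap\m=\{0\}$. Hence the subalgebra
$\mk=\ker D$ and the image $D\g$ are both $J$-stable. As $D$ is $B$-skew, they are
$B$-orthogonal complements. Write
$$w=w_0+w_1,\qquad w_0\in\mk,\quad w_1\in D\g.$$
By \eqref{closed}, $\theta$ vanishes at $w_1$ and at $Jw_1$. Therefore
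$\theta(w_0)=0$, and $\theta(Jw_0)=\theta(Jw)$. Call this last number $-c$.

For $Y\in\mk$ we have $[w_0,Y]\in\mk$, so $B(w,[w_0,Y])=B(w_0,[w_0,Y])=0$. Also
$\psi(w_0)=|w_0|^2$. Thus \eqref{omega} gives
\begin{equation}\label{w0}
\Omega(w_0,Y)=|w_0|^2\,\theta(Y)\qquad(Y\in\mk).
\end{equation}
Put $Y=-Jw$ and $Y=-Jw_0$ in \eqref{w}, and $Y=-Jw_0$ in \eqref{w0}. We obtain
$$h(w,w)=c\,|w|^2,\qquad h(w,w_0)=c\,|w|^2,\qquad h(w_0,w_0)=c\,|w_0|^2.$$
The first equality shows that $c>0$. The three together give
$$0\le h(w_1,w_1)=h(w,w)-2h(w,w_0)+h(w_0,w_0)=c\,(|w_0|^2-|w|^2)=-c\,|w_1|^2.$$
Hence $w_1=0$.
\end{proof}

\begin{Th}
Every compact homogeneous l.c.K.\ manifold is of Vaisman type. More precisely, the
plane $\p=\R t+\R Jt$ consists of holomorphic Killing fields, and it contains $\xi$,
$\eta$ and $w$.
\end{Th}

\begin{proof}
By Lemma 2 we have $\psi\circ D=-B(Dw,\cdot)=0$, and $\theta\circ D=0$ by
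\eqref{closed}. As $D$ is a derivation, \eqref{omega} gives
$$\Omega(DX,Y)+\Omega(X,DY)=-\psi(D[X,Y])=0.$$
Since $D$ also commutes with $J$, the field $Jt$ is holomorphic and Killing. So is the
central element $t$.

Now put $X=Jt$ in \eqref{omega}. The last term vanishes, and we get
$h(t,\cdot)=h(t,t)\,\theta-\theta(Jt)\,h(Jt,\cdot)$, that is,
$$h(t,t)\,\xi=t+\theta(Jt)\,Jt.$$
Thus $\xi$ and $\eta$ lie in $\p$. So does $w$, which equals $|w|^2\eta$ by \eqref{w}.
Finally, $\nabla\theta$ is skew-symmetric because $\xi$ is Killing, and symmetric
because $\theta$ is closed. Hence $\nabla\theta=0$.
\end{proof}

\begin{Rm}
The last line of the proof of Lemma 2 uses the positivity of both $h$ and $B$, and
neither can be dropped. There are non-Vaisman invariant structures on
${\mathfrak u}(2)$ with $h$ indefinite, and on $\R\oplus{\mathfrak{sl}}(2,\R)$, where
$B$ is indefinite, with $h$ positive definite \cite{ACHK}.
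\end{Rm}

\section{The holomorphic structure theorem}

\begin{Df}
A {\em flag manifold} is a quotient $S/Q$, with an invariant complex structure, of a
compact connected semi-simple Lie group $S$ by the centralizer $Q$ of a torus.
A Riemannian manifold $(N,h_N)$ is {\em Sasaki} if its cone
$(\R_{>0}\times N,\ dr^2+r^2h_N)$ is given a dilation-invariant complex structure for
which it is K\"ahler.
\end{Df}

Such a subgroup $Q$ is called parabolic in \cite{HK}; it is the intersection of $S$
with a parabolic subgroup of the complexification of $S$. We use two standard facts
on compact connected Lie groups (see \cite[Chapter IV]{Kn}). The centralizer of a
torus is connected. The universal cover of the commutator subgroup, whose Lie algebra
is $\s=[\g,\g]$, is compact and semi-simple.

\begin{Lm}
{\rm (i)} The centralizer of $w$ in $\ker\theta$ is $\R w\oplus\h$.
{\rm (ii)} $\ker\theta=\s+\h$.
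\end{Lm}

\begin{proof}
In both statements it is clear that $\R w\oplus\h$, respectively $\s+\h$, is contained
in the other space.

(i) If $\theta(X)=0$ and $[w,X]=0$, then $\Omega(X,\cdot)=\psi(X)\theta$ by
\eqref{omega}. By \eqref{w}, the vector $X-\psi(X)|w|^{-2}w$ lies in the kernel $\h$
of $\Omega$.

(ii) Suppose that a non-zero $X\in\ker\theta$ is $B$-orthogonal to $\s+\h$. Then $X$ is
central and lies in $\m$, so it is a multiple of $w$ by (i). Hence $w$ is central, and
\eqref{omega} reduces to $\Omega=\psi\wedge\theta$. This is impossible when
$\dim_\C M\ge2$.
\end{proof}

\begin{Th}
A compact homogeneous l.c.K.\ manifold $M$ is a holomorphic principal bundle over a
flag manifold, with a $1$-dimensional complex torus as fiber.

More precisely, $M=G/H$ for a group $G=S^1\times S$ acting by holomorphic isometries,
where $S$ is compact, simply connected and semi-simple, and the following hold.
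\begin{itemize}
\item[{\rm (a)}] The identity component $H_0$ of $H$ is a normal subgroup of the
centralizer $Q\subset S$ of a torus, and $Q/H_0$ is a circle. The group $\Gamma=H/H_0$
is a finite subgroup of the torus $T=S^1\times Q/H_0$; in particular it is abelian.
\item[{\rm (b)}] $T$ is a complex torus, and $G/H_0=S^1\times S/H_0$ is a holomorphic
principal $T$-bundle over the K\"ahler flag manifold $S/Q$. The group $\Gamma$ acts
holomorphically along the fibers on the right, and $M=S^1\times_\Gamma S/H_0$ is a
holomorphic principal $T/\Gamma$-bundle over $S/Q$.
\item[{\rm (c)}] $S/H_0$ is a compact simply connected homogeneous Sasaki manifold,
and a principal $Q/H_0$-bundle over $S/Q$.
\end{itemize}
\end{Th}

\begin{proof}
The form $\theta$ does not vanish on the center of $\g$, so $G$ has a central circle
subgroup $S^1$ on whose Lie algebra $\theta\ne0$. Let $S$ be the universal cover of
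the commutator subgroup of $G$. By Lemma~3\,(ii), the compact group $S^1\times S$ has
an open orbit in $M$, so it is transitive. We replace $G$ by $S^1\times S$ and apply
the preceding results to this group. Now $\ker\theta=\s$, so $w\in\s$ and
$H_0\subset S$, while $t$ spans the Lie algebra of $S^1$.
\smallskip

(a) Let $Q$ be the stabilizer of $w$ in $S$. It is the centralizer of the torus
$\overline{\exp\R w}$, hence connected. By Lemma~3\,(i) its Lie algebra is
$\R w\oplus\h$, in which $\h$ is an ideal. So $H_0$ is normal in $Q$, and $Q/H_0$ is a
circle. Since $H$ fixes $w$, we have $H\subset S^1\times Q$, and thus
$\Gamma\subset T$.
\smallskip

(b) The torus $T$ acts freely on $G/H_0$ on the right with quotient $S/Q$, and
$M=(G/H_0)/\Gamma$. We lift the l.c.K.\ structure to $G/H_0$. The Lie algebra of $T$
is $\R t+\R w$, which equals $\p$ by Theorem~1, and the action is generated by the
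corresponding invariant vector fields. These are holomorphic, and $\p$ is $J$-stable.
So $J|_\p$ makes $T$ a complex torus acting holomorphically. The same holds for the
free action of $T/\Gamma$ on $M$. Small holomorphic slices transverse to the orbits
give charts on $S/Q$ and holomorphic local trivializations of both bundles.

The resulting complex structure on $S/Q$ is $S$-invariant, since the left and right
actions commute. The closed form $d\psi=-B(w,[\cdot,\cdot])$ descends to $S/Q$. By
\eqref{omega} it agrees with $\Omega$ on the $h$-orthogonal complement of $\p$ in
$\m$, where $\theta$ and $\psi$ vanish. Hence it is a K\"ahler form on $S/Q$.
\smallskip

(c) The space $N=S/H_0$ is a principal $Q/H_0$-bundle over $S/Q$. It is simply
connected, because $S$ is simply connected and $H_0$ is connected. It is also a leaf
of $\ker\theta$ in $G/H_0$. Multiply $h$ by a constant so that $h(\xi,\xi)=4$, and let
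$h_N$ be the induced metric on $N$. Let $\varphi_u$ be the flow of $\xi/4$, and define
$F:\R\times N\to G/H_0$ by $F(u,x)=\varphi_u(x)$. By Theorem~1 the flow preserves $h$,
$J$ and $\theta$, and it is orthogonal to $N$. Hence $F$ is a local diffeomorphism, and
$$F^*\theta=du,\qquad F^*h=\tfrac14\,du^2+h_N.$$
The form $e^{-u}F^*\Omega$ is therefore closed. With $r=e^{-u/2}$, this says that
$e^{-u}F^*h=dr^2+r^2h_N$ is K\"ahler for the dilation-invariant complex structure
$F^*J$. Thus $N$ is Sasaki. The transitive action of $S$ on $N$ preserves this
structure, since $F$ is $S$-equivariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHK} D.~V. Alekseevsky, V. Cort\'es, K. Hasegawa and Y. Kamishima,
Homogeneous locally conformally K\"ahler and Sasaki manifolds,
Internat. J. Math. 26 (2015); arXiv:1403.3268.

\bibitem{BW} W.~M. Boothby and H.~C. Wang, On contact manifolds,
Ann. of Math. 68 (1958), 721--734.

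\bibitem{GMO} P. Gauduchon, A. Moroianu and L. Ornea,
Compact homogeneous lcK manifolds are Vaisman,
Math. Ann. 361 (2015), 1043--1048; arXiv:1312.6266.

\bibitem{Gu} D. Guan, A note on the classification of compact homogeneous locally
conformal K\"ahler manifolds, J. Math. Stat. 13 (2017).

\bibitem{HK} K. Hasegawa and Y. Kamishima,
Compact homogeneous locally conformally K\"ahler manifolds,
Osaka J. Math. 53 (2016), 683--703; arXiv:1312.2202.

\bibitem{Kn} A.~W. Knapp, Lie Groups Beyond an Introduction, 2nd ed.,
Birkh\"auser, 2002.

\bibitem{KN} S. Kobayashi and K. Nomizu, Foundations of Differential Geometry,
Vol.~II, Interscience, 1969.

\bibitem{L} J. Lauret, Compact homogeneous complex manifolds,
arXiv:2608.30747 (2026).

\bibitem{MO} A. Moroianu and L. Ornea, Homogeneous locally conformally K\"ahler
manifolds, arXiv:1311.0671 (2013).

\bibitem{OV} L. Ornea and M. Verbitsky, Compact homogeneous locally conformally
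K\"ahler manifolds are Vaisman. A new proof,
Riv. Mat. Univ. Parma 13 (2022), 439--448; arXiv:2110.12361.

\bibitem{V} I. Vaisman, Generalized Hopf manifolds,
Geom. Dedicata 13 (1982), 231--255.

\end{thebibliography}

\end{document}
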